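\documentclass[a4paper,prb,amsmath,amssymb]{revtex4}

\begin{document}

\title{Does weak localization leave the Hall coefficient unchanged in 2D systems?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The interference correction to the whole conductivity tensor is derived for a 2D electron gas with dilute impurities of arbitrary strength, at arbitrary ratio of the magnetic field to the transport field. Beyond the Born approximation, the flux through closed paths makes the scattering skew. The resulting Hall conductivity is of order $e^2/h$, which is the order of the Drude Hall conductivity in these fields. The relative correction to the Hall coefficient therefore stays finite as $k_Fl\to\infty$, whereas the accepted theory gives zero. For point scatterers with phase shift $\delta$ it equals $-(\sin2\delta/2\pi)[\ln(2\tau_\varphi/\tau)-3]$ at $B\to0$ and $\tau_\varphi\gg\tau$. The error that this effect introduces into the measured contribution of the electron-electron interaction, and its relation to the low-field anomaly of the Hall effect, are discussed.
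\end{abstract}

\maketitle

\section{Introduction}

The low-temperature transport in a disordered 2D metal is governed by two quantum corrections, one due to interference (weak localization, WL) and one due to the electron-electron interaction (EEI).\cite{AA} They are separated in experiment by means of two rules: (i) the diffusive EEI correction enters $\sigma_{xx}$ but not $\sigma_{xy}$; (ii) the interference correction enters $\rho_{xx}$ but not $\rho_{xy}$.\cite{Fuk,AKLL} Using these rules, Minkov {\it et al.}\cite{M01} obtained a consistent description of GaAs/InGaAs quantum wells and determined the EEI contribution. They also showed that a 1\% temperature drift of the mobility can spoil this determination.

Since then, rule (i) has been extended to the ballistic regime, where it acquires corrections.\cite{ZNA,GM} Rule (ii) has been rederived\cite{KF} and remains in general use.\cite{M10,KSR} Beyond the diffusion approximation it rests on the result of Dmitriev, Kachorovskii, and Gornyi\cite{DKG} that WL amounts to a change of the cross section of one impurity. That theory, like its extension to anisotropic scattering,\cite{GKO} treats the disorder in the Born approximation.

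In experiment, however, the Hall coefficient $R_H$ often depends on the field just where WL is being suppressed.\cite{exp,M10} In strongly disordered wells this anomaly was attributed to a second-order term mixing WL and EEI, but its origin in cleaner wells was left open.\cite{M10} Macroscopic inhomogeneity\cite{KSR} and the curvature of closed paths\cite{GN} have also been considered. In all these mechanisms the relative change of $R_H$ is small in $1/k_Fl$, where $k_F$ is the Fermi momentum and $l$ is the transport mean free path. The closest earlier result is that of Dmitriev and Kachorovskii.\cite{DK} They found that classical returns to a large hard disk make its cross section asymmetric and change $R_H$ by an amount that is not small in the gas parameter. That effect involves neither interference nor temperature.

The phase shifts of a donor placed inside a quantum well, as in Ref.~\onlinecite{M01}, are not small. The present paper gives the interference correction for arbitrary phase shifts and shows that rule (ii) then fails in the zeroth order in $1/k_Fl$. We use the real-space method of Refs.~\onlinecite{Kaw,DKG}. The idea that a Hall current can come from the flux through a polygon of impurities goes back to Holstein's theory of hopping.\cite{Hol} Skew scattering by impurity complexes is known in the anomalous Hall effect.\cite{Ado}

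\section{Theoretical basis}
\label{sec:basis}

We consider one parabolic subband with mass $m$, charge $q=\pm e$, and twofold spin degeneracy. Spin effects are neglected, $\hbar=k_B=1$, and the $z$ axis is chosen so that $qB>0$. Let $\tau=l/v_F$ be the transport time, $\tau_\varphi$ the phase-breaking time, $\mu$ the mobility, and
\begin{equation}
G_0=\frac{e^2}{2\pi^2},\qquad D=\frac{l^2}{2\tau},\qquad
B_{tr}=\frac{1}{2el^2},\qquad b=\frac{|B|}{B_{tr}},\qquad
\gamma=\frac{\tau}{\tau_\varphi}.
\end{equation}
The Drude conductivity is $\sigma_0=\pi G_0k_Fl$, and $\mu|B|=b/2k_Fl$. Hence in classically weak fields
\begin{equation}
\sigma^0_{xy}=\sigma_0\mu|B|=\frac{\pi}{2}G_0b .
\label{drude}
\end{equation}
At $b\sim1$ the Drude Hall conductivity is thus no larger than a quantum correction.

The standard results are as follows.\cite{AA,HLN} For $T\tau\ll1$ the EEI gives $\delta\sigma_{xx}^{ee}=K_{ee}G_0\ln(T\tau)$ and $\delta\sigma^{ee}_{xy}=0$. The multiplier $K_{ee}$ is denoted by $1+3\lambda/4$ in Ref.~\onlinecite{M01}. For $b,\gamma\ll1$ the WL magnetoconductivity is
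\begin{equation}
\Delta\sigma(B)=G_0\left[\psi\left(\frac12+\frac\gamma b\right)-\ln\frac\gamma b\right],
\label{hln}
\end{equation}
where $\psi$ is the digamma function. Rule (ii) states that $\delta\sigma_{xy}=2\mu|B|\,\delta\sigma_{xx}$, which is of order $G_0/k_Fl$.

Below we take the limit
\begin{equation}
k_Fl\to\infty\quad\text{at fixed $b$, $\gamma$, $k_F$, and impurity potential},
\label{limit}
\end{equation}
and keep all field-dependent terms of order $G_0$. In this limit $\sigma_{xx}/\sigma_0\to1$, so that
\begin{equation}
\frac{R_H}{R_H^0}=1+\frac{2\,\delta\sigma_{xy}}{\pi G_0b},\qquad R_H^0=\frac1{qn},
\label{RH}
\end{equation}
and rule (ii) predicts $R_H=R_H^0$.

We start from the Kubo formula for unit area,
\begin{equation}
\sigma_{xx}+i\sigma_{xy}=\frac{e^2}{2\pi}\left\langle{\rm Tr}\,v_-G^Rv_+G^A\right\rangle,
\qquad v_\pm=v_x\pm iv_y .
\label{kubo}
\end{equation}
Its ladder approximation is $\sigma_0/(1-i\mu|B|)$, which fixes the signs. The terms omitted in Eq.~(\ref{kubo}) contain Green's functions of one type only. Their Hall part is proportional to $\partial n/\partial B$ at fixed Fermi energy\cite{Streda} and vanishes in the limit (\ref{limit}).

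\section{Scatterers}
\label{sec:scat}

The impurities are distributed independently with density $n_i$. Each has a circularly symmetric potential of finite range, with phase shifts $\delta_j=\delta_{-j}$ in the channels of angular momentum $j$. On functions of the direction $\phi$ of the momentum, with measure $d\phi/2\pi$, the scattering matrix is
\begin{equation}
S=1-imt^R,\qquad S\,e^{ij\phi}=e^{2i\delta_j}e^{ij\phi},\qquad t^A=(t^R)^\dagger .
\end{equation}
The rate of scattering through the angle $\theta$ is $W(\theta)=mn_i|t^R(\theta)|^2$. Its angular average is the total rate $1/\tau_q$, and the average of $W(\theta)(1-\cos j\theta)$ is denoted by $1/\tau_j$. Put
\begin{equation}
\alpha_j=\delta_{j+1}-\delta_j,\qquad u_j=e^{2i\alpha_j}-1,\qquad u_{-j-1}=u_j^* .
\end{equation}
Then the transport rate is
\begin{equation}
\frac1\tau=\frac1{\tau_1}=\frac{n_i}{2m}\sum_j|u_j|^2 .
\label{tau}
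\end{equation}

Besides these rates, the interference correction will involve one function of angle,
\begin{equation}
\Lambda(\theta)=-\frac{\Bigl[\sum_j(-1)^ju_je^{i(j+1/2)\theta}\Bigr]^2}{\sum_j|u_j|^2}
=\sum_k\Lambda_ke^{ik\theta},\qquad
\Lambda_k=(-1)^k\,\frac{\sum_ju_ju_{j-k}^*}{\sum_j|u_j|^2}.
\label{Lambda}
\end{equation}
Pairing the terms $j$ and $-j-1$ shows that the square bracket is purely imaginary. Thus $\Lambda(\theta)\ge0$, and $\Lambda_0=1$. In general $\Lambda$ is \emph{not even}, although $W$ is. Its asymmetry is measured by
\begin{equation}
\kappa=-{\rm Im}\,\Lambda_1=
\frac{\sum_j\sin\alpha_j\,\sin\alpha_{j-1}\,\sin(\alpha_j-\alpha_{j-1})}{\sum_j\sin^2\alpha_j},
\qquad|\kappa|\le1 .
\label{kappa}
\end{equation}

Three cases will be used.

(i) {\it Born limit.} Setting $u_j=2i\alpha_j$ and summing by parts, we get $\Lambda=\tau W(\theta+\pi)(1+\cos\theta)$. This is the known weight of the backscattering and non-backscattering processes.\cite{DKG,GKO} It is even.

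(ii) {\it Point scatterers.} If only $\delta_0=\delta$ is nonzero,
\begin{equation}
\Lambda(\theta)=1+\cos(\theta-2\delta),\qquad\kappa=\tfrac12\sin2\delta .
\label{point}
\end{equation}

(iii) {\it Attractive centers.} Suppose that $\pi/2>\delta_0>\delta_1>\dots>0$ and that this sequence is convex. Then every term in the numerator of Eq.~(\ref{kappa}) is nonnegative and the term $j=0$ is positive, so $\kappa>0$. Reversing the signs of all phase shifts reverses $\kappa$.

\section{Conductivity tensor at arbitrary magnetic field. Contribution of closed paths}
\label{sec:main}

Let ${\bf n}=(\cos\phi,\sin\phi)$, and let ${\cal C}$ be the Green's function of the kinetic equation for the Cooperon,
\begin{equation}
\left[\tau_\varphi^{-1}+\tau_q^{-1}+v_F{\bf n}\cdot(\nabla-2iq{\bf A})-\hat W\right]{\cal C}
=2\pi\delta(\phi-\phi')\,\delta({\bf r}-{\bf r}').
\label{coop}
\end{equation}
Here $\hat W$ is the convolution with $W$, and dephasing is included in the usual way. We have ${\cal C}={\cal P}+{\cal P}\hat W{\cal P}+\dots$, where ${\cal P}$ describes a free flight. Denote by ${\cal C}_3$ the sum of the terms with three or more flights. We shall show that in the limit (\ref{limit})
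\begin{equation}
\delta\sigma_{xx}+i\delta\sigma_{xy}=-G_0\sum_j\Lambda_jc_j,\qquad
c_j=4\pi D\int\frac{d\phi\,d\phi'}{(2\pi)^2}\,e^{ij(\phi-\phi')}\,{\cal C}_3({\bf r},\phi';{\bf r},\phi).
\label{main}
\end{equation}
Field-independent real terms are included in $\sigma_0$.

{\it Lines.} At $k_Fr\gg1$ the averaged Green's functions are
\begin{equation}
G^{R,A}({\bf r}_2,{\bf r}_1)=\frac{m}{\sqrt{2\pi k_Fr}}\,
\exp\left[\pm i\left(k_Fr-\frac{3\pi}4\right)-\frac{r}{2v_F\tau_q}+iq\int_{{\bf r}_1}^{{\bf r}_2}{\bf A}\cdot d{\bf l}\right],
\label{green}
\end{equation}
where $r=|{\bf r}_2-{\bf r}_1|$. The curvature of the trajectory changes directions by $O(b/k_Fl)$ and phases by $O(b^2/k_Fl)$, so it can be dropped. A line drawn along ${\bf n}$ carries the momentum $k_F{\bf n}$ if it is retarded (R) and $-k_F{\bf n}$ if it is advanced (A).

The ladder multiplies the velocity by $\tau/\tau_q$, and $G^RG^A=i\tau_q(G^R-G^A)$. A current vertex together with its two Green's functions is therefore
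\begin{equation}
J_\pm=i\tau v_\pm(G^R-G^A).
\label{J}
\end{equation}
We regard $J_\pm$ as the sum of an R line and an A line. Every diagram is then one closed line passing through the impurities, and its R lines follow one another.

{\it Selection of diagrams.} Consecutive scatterings on the same impurity, including those separated by $J_\pm$, will be counted as one visit. An impurity visited only once is already contained in the self-energy or in the ladder. In any remaining diagram with $M$ impurities, the number of lines joining different impurities is thus $L\ge2M$.

Measure distances in units of $l$. Each impurity brings a factor $n_il^2\sim k_Fl$. Each line, with one $t$ matrix, brings $(k_Fl)^{-1/2}$. The diagram is therefore at most of order
\begin{equation}
G_0\,(k_Fl)^{M-L/2},
\end{equation}
and we need $L=2M$: every impurity is visited exactly twice.

This estimate fails only when impurities approach each other to a distance of order $1/k_F$. Such a cluster acts as an additional scatterer, whose density is smaller than $n_i$ by a factor of order $1/k_Fl$. The flux through it is $O(b/k_F^2l^2)$, and the ensemble of clusters is mirror symmetric. To order $G_0$, clusters therefore add only a constant to $\sigma_{xx}$. The same is true of all diagrams with $M=2$, since they enclose no area.

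Let $M\ge3$ and $L=2M$. The amplitude of the integrand is then integrable at short distances. Its phase is $k_F\sum\nu_{ab}|{\bf R}_a-{\bf R}_b|$, where $\nu_{ab}$ is the number of R lines minus the number of A lines between impurities $a$ and $b$. The distances are linearly independent functions of the coordinates. Unless all $\nu_{ab}$ vanish, the phase is a nonconstant analytic function away from coincident points, and the integral tends to zero as $k_Fl\to\infty$.

If all $\nu_{ab}$ vanish, each impurity is an end point of exactly two R lines. Being consecutive, the R lines form a polygon that begins and ends at one impurity, which we call the base. The A lines cover the same polygon, and there are two possibilities.
\begin{itemize}
\item The closed line reverses its direction at the base. The magnetic phases cancel, and by mirror symmetry these classical returns give a real constant.
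\item The closed line goes round the polygon twice in the same sense. It acquires the phase $2q\oint{\bf A}\cdot d{\bf l}$.
\end{itemize}
Only the second class has to be calculated.

{\it The base.} Both changes of the type of line occur at the base. Reading operators from right to left, the change ${\rm A}\to{\rm R}$ can happen in three ways: the R part of $J_+$ leaves the base, its A part enters the base, or $J_+$ begins and ends there. In the last case $J_+=2\pi\tau v_+\delta(E_F-H_0)$, where $H_0$ is the kinetic energy, and $2\pi\delta(E_F-H_0)$ reduces to $m\int d\phi/2\pi$. Adding the three terms, and doing the same for the change ${\rm R}\to{\rm A}$, we find
\begin{align}
V_+&=\tau\left[iv_+t^A-it^Rv_++m\,t^Rv_+t^A\right]=\frac lm\left(Se^{i\phi}S^\dagger-e^{i\phi}\right),\\
V_-&=\tau\left[it^Av_--iv_-t^R+m\,t^Av_-t^R\right]=\frac lm\left(S^\dagger e^{-i\phi}S-e^{-i\phi}\right).
\end{align}
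The only nonzero matrix elements are
\begin{equation}
\langle j+1|V_+|j\rangle=\langle j|V_-|j+1\rangle=\frac lm\,u_j .
\end{equation}
Note that these two elements are equal, and not complex conjugate.

Let the polygon leave the base in the direction $\phi$ and return in the direction $\phi'$. The momenta of the A lines are reversed, so the base contributes
\begin{align}
n_iV_+(\phi,\phi'+\pi)V_-(\phi+\pi,\phi')
&=\frac{n_il^2}{m^2}\sum_{j,j'}(-1)^{j+j'}u_ju_{j'}e^{i(j+j'+1)(\phi-\phi')}\nonumber\\
&=-\frac{2l^2}{m\tau}\Lambda(\phi-\phi'),
\label{base}
\end{align}
where Eqs.~(\ref{tau}) and (\ref{Lambda}) have been used.

{\it Summation.} By Eq.~(\ref{green}), each of the $M$ sides gives $G^RG^A=m{\cal P}$. Each of the $M-1$ other impurities gives $n_i|t^R|^2=W/m$. The sum over $M\ge3$ is $m\,{\cal C}_3$. Multiplying it by Eq.~(\ref{base}) and by $e^2/2\pi$, we arrive at Eq.~(\ref{main}). For a mixture of impurities, Eq.~(\ref{base}) is summed over the species, so that $\Lambda$ and $\kappa$ are averaged with the partial transport rates as weights.

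{\it Landau basis.} Let $a^\dagger$ raise the Landau index $n$ of a particle with charge $2q$. The operator in Eq.~(\ref{coop}), multiplied by $\tau$, acts on the states $|j,n\rangle$ as
\begin{equation}
g_j+i\sqrt{b/2}\,\left(e^{-i\phi}a+e^{i\phi}a^\dagger\right),\qquad
g_0=\gamma,\quad g_{\pm j}=\gamma+\tau/\tau_j .
\label{tri}
\end{equation}
It conserves $N=n-j$ and is tridiagonal in $j$. The diagonal elements of its inverse are the positive continued fractions
\begin{equation}
R_{j,n}=\frac1{g_j+X^+_{j,n}+X^-_{j,n}},\qquad
X^+_{j,n}=\frac{b(n+1)/2}{g_{j+1}+X^+_{j+1,n+1}},\qquad
X^-_{j,n}=\frac{bn/2}{g_{j-1}+X^-_{j-1,n-1}} .
\label{cf}
\end{equation}
Each level holds $b/2\pi l^2$ states per unit area. Hence $c_j=b\sum_nR_{j,n}$ with the one- and two-flight terms removed, and all $c_j$ are real. The removed terms enclose no flux and cancel in $c_j-c_{-j}$. Therefore
\begin{equation}
\delta\sigma_{xy}=-G_0\,b\sum_{j\ge1}{\rm Im}\,\Lambda_j\sum_{n\ge0}\left(R_{j,n}-R_{-j,n}\right).
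\label{hall}
\end{equation}

Equation (\ref{hall}) does not contain $k_Fl$. Its meaning is seen from Eq.~(\ref{main}). The sign of the angle $\phi-\phi'$ at the base is correlated with the sense in which the loop is traversed, and hence with the sign of the flux. An uneven $\Lambda$ converts this correlation into skew scattering. In the Born limit $\Lambda$ is even and the effect is absent, in agreement with rule (ii).

\section{Point scatterers. Correction at high magnetic field}
\label{sec:high}

For point scatterers $\tau_j=\tau_q=\tau$, and $\tau\hat W$ is the projector on $j=0$. Put $s=1+\gamma$ and define
\[
P_N=\tau^{-1}\langle0,N|{\cal P}|0,N\rangle,\qquad
-iQ_N=\tau^{-1}\langle1,N+1|{\cal P}|0,N\rangle,\qquad Q_{-1}=0 .
\]
The corresponding element between $|-1,N-1\rangle$ and $|0,N\rangle$ is $-iQ_{N-1}$. In terms of the normalized oscillator functions $\chi_N$,
\begin{equation}
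P_N=\int dx\,\frac{s\,\chi_N^2(x)}{s^2+bx^2},\qquad
sP_N+Y_N+Y_{N-1}=1,\qquad Y_N=\sqrt{\frac{b(N+1)}2}\,Q_N .
\label{PQ}
\end{equation}
The second relation is a diagonal element of ${\cal P}^{-1}{\cal P}=1$. Also $Y_N>0$, since it equals $P_NX^+_{0,N}$ with all $g_j$ replaced by $s$.

Summing the geometric series for ${\cal C}_3$ and writing $f_N=P_N/(1-P_N)$, we have
\begin{equation}
c_0=b\sum_Nf_NP_N^2,\qquad c_1=-b\sum_Nf_NQ_N^2,\qquad c_{-1}=-b\sum_Nf_NQ_{N-1}^2 .
\label{cj}
\end{equation}
Equations (\ref{point}) and (\ref{main}) now give
\begin{align}
\delta\sigma_{xx}&=-G_0\,b\sum_Nf_N\left[P_N^2-\frac{\cos2\delta}2\left(Q_N^2+Q_{N-1}^2\right)\right],
\label{sxx}\\
\delta\sigma_{xy}&=-G_0\,b\,\frac{\sin2\delta}2\sum_NQ_N^2\,(f_N-f_{N+1}).
\label{sxy}
\end{align}
At $\delta\to0$, Eq.~(\ref{sxx}) is the result of Ref.~\onlinecite{DKG}. At finite $\delta$ the non-backscattering term is multiplied by $\cos2\delta$ and acquires the Hall partner (\ref{sxy}).

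Let $b\to\infty$ after the limit (\ref{limit}), which corresponds to $B_{tr}\ll|B|\ll1/\mu$. Then $\sqrt b\,P_N\to\pi\chi_N^2(0)$. This limit is zero for odd $N$ and equals $\sqrt\pi\,w_k$ for $N=2k$, where $w_k=(2k)!/(4^kk!^2)$. By the recurrence in Eq.~(\ref{PQ}), $Y_N\to1$ for even $N$ and $Y_N\to0$ for odd $N$.

The limit may be taken term by term, because the terms of $\sqrt b\,c_j$ are bounded by ${\rm const}\,(N+1)^{-3/2}$. Indeed, $0<Y_N<1$ gives $bQ_N^2<2/(N+1)$. The bound $\sqrt b\,P_N\le{\rm const}\,(N+1)^{-1/2}$ follows from $\chi_N^2\le{\rm const}\,(N+1)^{-1/2}$ for $x^2\le N+1$, and from $s/(s^2+bx^2)\le1/(2\sqrt b\,|x|)$ elsewhere. Thus
\begin{equation}
\sqrt b\,c_0\to\pi^{3/2}\sum_kw_k^3=\frac{\pi^{5/2}}{\Gamma^4(3/4)},\qquad
\sqrt b\,c_1\to-2\sqrt\pi\sum_k\frac{w_k}{2k+1}=-\pi^{3/2},\qquad
\sqrt b\,c_{-1}\to0,
\end{equation}
and
\begin{equation}
\delta\sigma_{xx}+i\delta\sigma_{xy}\simeq-\frac{G_0}{\sqrt b}
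\left[\frac{\pi^{5/2}}{\Gamma^4(3/4)}-\frac{\pi^{3/2}}2e^{-2i\delta}\right],\qquad
\frac{R_H}{R_H^0}-1\simeq-\frac{\sqrt\pi\,\sin2\delta}{b^{3/2}} .
\label{tail}
\end{equation}
At $\delta=0$ the first term in the bracket is $7.76$ and the whole bracket is $4.97$. These values match the numerical coefficients $7.74$ and $4.96$ known for white-noise disorder.\cite{Dyak,DKG} The asymptote does not contain $\gamma$, so it is independent of temperature.

\section{The low field Hall effect. Interference correction for arbitrary scatterers}
\label{sec:low}

We return to general phase shifts and take $b,\gamma\ll1$ with an arbitrary ratio. Put $y=b(N+1/2)$. If the state $|0,N\rangle$ is removed, the block $N$ of the matrix (\ref{tri}) splits into two chains, $j>0$ and $j<0$. At fixed $y$ they differ only by the replacement $b\to-b$.

Let ${\cal G}_j(y,\pm b)$ be the element $(\pm j,\pm1)$ of the inverse of one chain. The diagonal entries of the chains are bounded away from zero, so ${\cal G}_j^2$ is regular at $y=b=\gamma=0$. Since $b\le2y$, we have ${\cal G}_1=1+O(y+\gamma)$ and ${\cal G}_j^2=O(y^{j-1})$. Restoring the removed state gives
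\begin{align}
R_{0,N}&=\Bigl[\gamma+\tfrac12\sum_\pm\left(y\pm\tfrac b2\right){\cal G}_1(y,\pm b)\Bigr]^{-1}
=\frac1{\gamma+y}+O(1),
\label{R0}\\
R_{\pm j,N\pm j}&=R^{\rm chain}_{\pm j,N\pm j}
-\tfrac12\left(y\pm\tfrac b2\right){\cal G}_j^2(y,\pm b)\,R_{0,N}.
\label{Rj}
\end{align}
Equation (\ref{R0}) and $\Lambda_0=1$ reproduce Eq.~(\ref{hln}) for all phase shifts. This checks the normalization of Eq.~(\ref{base}).

Now form the difference between $j$ and $-j$. The regular terms $R^{\rm chain}$, compared at equal $n$, differ by $O(b)$. The last terms in Eq.~(\ref{Rj}), compared at equal $N$, differ by $O(by^{j-1})R_{0,N}=O(b)$ if $j\ge2$. For $j=1$ they differ by
\begin{equation}
-\frac b2\,\frac1{\gamma+y}+O(b).
\end{equation}
Only this term retains the diffusion pole. The bounded remainders, summed with weight $b$, give a constant times $b$. So does the region $y\gtrsim1$, which describes loops of size $\lesssim l$ whose magnetic phase can be expanded. Summing the pole over $N$, we obtain
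\begin{equation}
c_j-c_{-j}=-\frac b2\left[\ln\frac1b-\psi\left(\frac12+\frac\gamma b\right)\right]\delta_{j1}+{\rm const}_j\,b+o(b).
\end{equation}
Equations (\ref{RH}) and (\ref{hall}) then yield
\begin{equation}
\frac{R_H(B,T)}{R_H^0}=1-\frac\kappa\pi\left[\ln\frac1b-\psi\left(\frac12+\frac\gamma b\right)\right]+C,
\label{low}
\end{equation}
where the constant $C$ depends on the phase shifts only. Comparison with Eq.~(\ref{hln}) gives a relation between measured quantities,
\begin{equation}
\frac{R_H(B)-R_H(0)}{R_H^0}=\frac\kappa\pi\,\frac{\Delta\sigma(B)}{G_0}
=\kappa\,k_Fl\,\frac{\Delta\sigma(B)}{\sigma_0}.
\label{rel}
\end{equation}
The Hall coefficient thus has the line shape of the WL magnetoconductivity. Its relative variation is larger by the factor $\kappa k_Fl$.

\section{Temperature dependence of the Hall coefficient at $B\to0$. Absolute value of the correction}
\label{sec:zero}

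For any scatterers, Eq.~(\ref{low}) gives $R_H(0)/R_H^0=1-(\kappa/\pi)\ln(\tau_\varphi/\tau)+C$. For point scatterers the correction can be found at all $\gamma$.

As $b\to0$ at fixed $y$, Eq.~(\ref{PQ}) gives $P=(s^2+2y)^{-1/2}$ and $Y=(1-sP)/2$. Hence $Q^2=P^2(1-sP)/(1+sP)$. The sum in Eq.~(\ref{sxy}) becomes $\int Q^2df$, and
\begin{equation}
\frac{R_H(0)}{R_H^0}=1-\frac{\sin2\delta}\pi\,h(\gamma),\qquad
h=\int_0^{1/s}\frac{P^2(1-sP)\,dP}{(1+sP)(1-P)^2}.
\label{zero}
\end{equation}
Expansion in partial fractions gives
\begin{equation}
h(\gamma)=\frac{2(s^2+s-1)}{(1+s)^2}\ln\frac s\gamma+\frac{2\ln2}{s(1+s)^2}-\frac1s-\frac1{1+s}.
\label{h}
\end{equation}
For $\gamma\ll1$ this reduces to
\begin{equation}
\frac{R_H(0)}{R_H^0}=1-\frac{\sin2\delta}{2\pi}\left(\ln\frac{2\tau_\varphi}\tau-3\right).
\label{log}
\end{equation}
The coefficient of the logarithm agrees with Eq.~(\ref{low}), and the comparison fixes $C=(3-\ln2)\kappa/\pi$ for this model.

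The effect is large. For $\tau_\varphi/\tau=10$, $10^2$, and $10^3$, the relative correction is $-0.10$, $-0.38$, and $-0.73$ times $\sin2\delta$. At $\delta=\pi/4$ the zero-field Hall coefficient passes through zero at $\tau_\varphi/\tau\approx5\times10^3$. This lies within the range of validity when $k_Fl$ is large enough, because we have expanded in $1/k_Fl$ and not in $\delta R_H/R_H$.

The same substitution in Eq.~(\ref{cj}) gives $c_0=\ln(1+1/\gamma)$, and $c_{\pm1}\to-\ln2$ for $\gamma\to0$. The part of the zero-field conductivity that a field can suppress is therefore
\begin{equation}
\delta\sigma_{xx}(0)=-G_0\left[\ln\frac{\tau_\varphi}\tau-\cos2\delta\,\ln2\right].
\end{equation}

\section{Discussion}

The description of the resistivity tensor used in Ref.~\onlinecite{M01} has to be amended in three respects: (i) interference contributes to $\rho_{xy}$; (ii) this contribution is logarithmic in temperature at low field; (iii) beyond the diffusion approximation, the magnetoresistance depends on the phase shifts even for isotropic scattering. The data of that work could not decide the role of the non-backscattering processes. For point scatterers the Hall term (\ref{sxy}) comes entirely from these processes, so it measures them directly.

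How does this affect the determination of the EEI contribution? The EEI changes the Hall coefficient by $\delta R_H/R_H^0=-2\delta\sigma_{xx}^{ee}/\sigma_0$. Suppose that the whole temperature dependence of $R_H$ is ascribed to this term, and let $\tau_\varphi\propto T^{-p}$. Differentiating Eq.~(\ref{low}), we find the apparent multiplier, with its error given to leading order in $k_Fl$:
\begin{equation}
K_{ee}^{\rm app}=K_{ee}-\frac{\kappa\,p\,k_Fl}2\;x\,\psi'\!\left(\frac12+x\right),\qquad x=\frac\gamma b .
\label{Kapp}
\end{equation}
At $B\to0$ the error is $-\kappa pk_Fl/2$, so it grows as the sample becomes cleaner. For $k_Fl=9$ and $p=1$, a value $\kappa=0.1$ is enough to cancel almost all of the multiplier $K_{ee}=0.5$ found in Ref.~\onlinecite{M01}.

For $x\ll1$ the error is $-\pi^2\kappa pk_Fl\,x/4$. It is negligible if
\begin{equation}
\mu|B|\gg\frac{|\kappa|\,p}{K_{ee}}\,\frac\tau{\tau_\varphi}.
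\label{safe}
\end{equation}
For $b\gtrsim1$ the fractions (\ref{cf}) are regular at $\gamma=0$, and the temperature-dependent part of $\delta\sigma_{xy}$ is only of order $\gamma G_0$. The high-field determination of Ref.~\onlinecite{M01} is therefore not biased by the present effect, whereas a determination from the low-field Hall slope is. The effect is also too weak at $B=10B_{tr}$ to replace the mobility drift invoked there for structure~4.

What does the theory say about the low-field anomaly? Reference~\onlinecite{M10} reports that the anomaly has the field scale $B_{tr}$ and that $|R_H|$ as a rule increases with the field. Its size was found not to correlate with the relaxation times or the density. The authors also suggested that a correction to $\sigma_{xy}$ is needed at $\sigma\simeq30\,G_0$. Equation (\ref{rel}) supplies such a correction. It has the observed scale, it has the observed sign for attractive centers, and its size is set by $\kappa$, which the relaxation times do not determine.

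The magnitude is less certain. For a donor lying in a strictly 2D gas with Thomas-Fermi screening parameter $K$, the first-order phase shifts are
\begin{equation}
\delta_j=\int_0^{\pi/2}\frac{\cos2j\vartheta\;d\vartheta}{1+(2k_F/K)\sin\vartheta}.
\end{equation}
For structure~2 of Ref.~\onlinecite{M01} we have $2k_F/K\approx2.7$, so that $\delta_{0,1,2}\approx0.66$, $0.17$, $0.08$ and $\kappa\approx0.5$. The typical observed size, $|\delta R_H/R_H|\sim|\delta\sigma|/\sigma$,\cite{M10} corresponds instead to $\kappa\sim1/k_Fl\sim0.1$. The estimate ignores the well width, other scatterers, and correlations between donors. Moreover, the donor potentials in these samples overlap, and terms of relative order $1/k_Fl$ have not been calculated here. We therefore do not claim a quantitative explanation of the existing data.

The mechanism can nevertheless be tested. At fixed temperature, a plot of $R_H(B)$ against $\Delta\sigma(B)$ at $b\ll1$ should be a straight line. By Eq.~(\ref{rel}), its slope gives $\kappa$ without any knowledge of $\tau_\varphi$. This slope should stay finite when the impurities are diluted. It should change sign when attractive centers are replaced by repulsive ones of moderate strength.

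\section{Conclusion}

We have obtained the interference correction to both components of the conductivity tensor for dilute scatterers with arbitrary phase shifts, at any $B/B_{tr}$ and $\tau/\tau_\varphi$. The absence of a WL correction to the Hall coefficient does not extend beyond the Born approximation. In general the correction survives in the limit $k_Fl\to\infty$. At low field it follows the WL magnetoconductivity with the coefficient (\ref{kappa}), and for point scatterers it decays as $B^{-3/2}$ at high field. Equations (\ref{Kapp}) and (\ref{safe}) give the resulting error in the EEI contribution and the fields in which that contribution can be determined reliably.

\end{document}
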